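\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}

\begin{document}

\title{Almost every toric orbifold has a tilting complex}
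\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension and for every number of rays, almost every complete toric orbifold is derived equivalent to a finite dimensional algebra. More precisely, given any complete simplicial real fan, every stacky fan whose vectors are long enough and point in nearby directions defines an orbifold with a tilting complex. No Fano, projectivity or divisibility assumption is made. The coherent-constructible correspondence sends the complex we construct to a constructible sheaf placed in a single degree.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The coherent-constructible (CC) correspondence realizes the derived category of a toric orbifold inside the derived category of sheaves on a real torus \cite{Bo, FLTZ, Tr, SS, Ku}. Scherotzke and Sibilla \cite{SS} used the standard $t$-structure on the torus to produce tilting complexes for the orbifolds that they call \emph{cragged}. This is a small class, on which that $t$-structure restricts to the image of the correspondence. In this paper we show that the same $t$-structure can be used when it does not restrict, and we obtain tilting complexes on a set of toric orbifolds of density one.

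\subsection{Tilting on toric orbifolds}
King's conjecture that a smooth complete toric variety has a tilting object made of line bundles is false \cite{HP1}, even for Fano varieties \cite{Ef}. The starting point of \cite{SS} is the following replacement.

\begin{conjecture}[\cite{Ef}, see also \cite{SS}]\label{conj}
A smooth proper toric DM stack has a full strong exceptional collection. In particular it has a tilting complex.
\end{conjecture}

Kawamata \cite{Ka} constructed full exceptional collections in the projective case, but they need not be strong. Tilting objects are known for smooth rational surfaces \cite{HP2}, for Fano toric stacks of dimension or Picard rank at most two \cite{BH}, for weak Fano toric stacks of dimension two \cite{IU}, and for smooth toric Fano varieties of dimension three and four \cite{Ue, PN}. Tilting bundles also exist on blow-ups when both the variety and the centre have one \cite{TB}. For a general projective toric variety there is a tilting object in the larger Cox category \cite{Cox}, but this does not give one on the variety itself.

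Our main result is that the tilting statement in Conjecture \ref{conj} is generically true.

\begin{theorem}\label{thm:density}
Fix $n\geq 1$ and the combinatorial type of a complete simplicial fan in $\bR^n$. Among the stacky fans of this type in $\bZ^n$ whose vectors lie in $[-H,H]^n$, the proportion of those whose toric orbifold has a tilting complex tends to $1$ as $H\to\infty$.
\end{theorem}

The same then holds in any subfamily of positive density, for instance among the Fano orbifolds of a given polytopal type. Theorem \ref{thm:density} is deduced from a statement about individual orbifolds. Let $N$ be a lattice, and fix a Euclidean norm on $N_\bR$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a complete simplicial fan in $N_\bR$, not necessarily rational, and let $u_a$ be the unit vectors on its rays. There is $\epsilon>0$ with the following property. Let $v_a\in N$ satisfy
$$
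|v_a|>1/\epsilon, \qquad \big|\,v_a/|v_a|-u_a\big|<\epsilon ,
$$
and let $\cX$ be the toric orbifold with vectors $v_a$ and the combinatorial type of $\Sigma$. Then $\cX$ has a tilting complex whose image under the CC correspondence is a shift of a constructible sheaf. Thus $\Perf(\cX)\simeq D^b(\mathrm{mod}\,A)$ for a finite dimensional algebra $A$ of finite global dimension. Moreover $\cX$ has a full exceptional collection.
\end{theorem}

The vectors $v_a$ may be primitive, and the ratios of their lengths are arbitrary. Since $\Sigma$ need not be projective, the last assertion does not follow from \cite{Ka}.

These theorems fall short of Conjecture \ref{conj} in two respects. We do not show that $A$ is directed, so we do not obtain a \emph{strong} exceptional collection. Also, the orbifolds in Theorem \ref{thm:main} have large stabilizers at their torus fixed points, so the case of toric manifolds is not addressed.

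\subsection{Pure complexes and wall crossing}
A semiorthogonal decomposition into pieces with \emph{silting} objects, that is, generators without positive self-extensions, yields a silting object $T$. The difficulty is to exclude negative self-extensions. One would like to know that $T$ is a coherent sheaf, but this property can be lost at every flip of the minimal model program.

We ask instead that $T\otimes L$ have cohomology only in degree zero for all line bundles $L$ in a ball of the Picard group, and we call such a complex \emph{pure}. If the ball is large compared with the classes of the toric divisors, then $T$ corresponds to a sheaf on the torus and is therefore tilting (Section \ref{sec:pure}).

A flip preserves purity only in a thin slab. However, on one side of the slab the cohomology still vanishes in positive degrees, and on the other side it still vanishes in negative degrees. The key observation is that a root construction along a suitable divisor, with the new semiorthogonal components placed \emph{first}, turns these two one-sided statements back into purity on a ball (Section \ref{sec:crossing}). The radius of this ball does not depend on the order of the root, so the process can be repeated any number of times. We cannot take roots along the given divisors, because their vectors are prescribed. In Section \ref{sec:fans} we therefore connect any fan to the fan of a weighted projective space by moves in which the relevant ray is always an auxiliary one. Section \ref{sec:tilting} assembles the proof.

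\section{Conventions and background}

We work over $\bC$, and all functors are derived.

\subsection{Categories}
We write $\Hom^i(F,G)=\Hom(F,G[i])$, and $H^i(F)$ for the hypercohomology of a complex of sheaves. An object $T$ which generates a triangulated category as a thick subcategory is \emph{silting} if $\Hom^{>0}(T,T)=0$, and \emph{tilting} if in addition $\Hom^{<0}(T,T)=0$. A tilting object on a smooth proper DM stack $\cX$ gives an equivalence $\Perf(\cX)\simeq\Perf(A)$ with $A=\mathrm{End}(T)$ \cite{Ke}. The algebra $A$ is then finite dimensional and homologically smooth, so its global dimension is finite.

In a semiorthogonal decomposition $\langle\cA_1,\dots,\cA_k\rangle$ we have $\Hom^*(\cA_j,\cA_i)=0$ for $j>i$. Every object $G$ is an iterated extension of its \emph{components} $G_i\in\cA_i$, and $G\mapsto G_i$ is an exact functor. For $\cX$ smooth and proper, the pieces of any such decomposition of $\Perf(\cX)$ are admissible.

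\subsection{Gluing silting objects}
The construction below is the gluing of silting objects of \cite{AI, LVY}; the universal extensions of \cite{HP2} are an instance of it. We record two vanishing properties that it has.

\begin{proposition}\label{prop:glue}
Let $\cX$ be smooth and proper, let $\Perf(\cX)=\langle\cA_1,\dots,\cA_k\rangle$, and let $T_i$ be a silting object of $\cA_i$. There is a silting object $T$ of $\Perf(\cX)$ such that for every object $G$:
\begin{enumerate}
\item[(a)] if $\Hom^{<0}(G,T_i)=0$ for all $i$, then $\Hom^{<0}(G,T)=0$;
\item[(b)] if $\Hom^{>0}(G_i,T_i)=0$ for all $i$, then $\Hom^{>0}(G,T)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct inductively a silting object $S_j$ of $\cD_j=\langle\cA_1,\dots,\cA_j\rangle$ which satisfies (a) and (b) for all $G\in\Perf(\cX)$, starting from $S_0=0$. Put $S=S_{j-1}$. There is a triangle $R\to T_j\to\nabla$ with $R\in\cD_{j-1}$ and $\Hom^*(\cD_{j-1},\nabla)=0$. We have $\Hom^*(\cA_i,\nabla)=0$ for all $i\neq j$, and hence
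\begin{equation}\label{eq:nabla}
\Hom^*(G,\nabla)=\Hom^*(G_j,T_j).
\end{equation}
As $S$ is silting, there is a triangle $R'\to R\to R''$ in which $R'$ is an iterated extension of summands of the $S[i]$ with $i<0$, and $R''$ is an iterated extension of summands of the $S[i]$ with $i\geq0$ \cite[Proposition 2.23]{AI}. Let $F$ be the cone of $R'\to T_j$. The octahedral axiom gives triangles
$$
T_j\to F\to R'[1], \qquad\qquad R''\to F\to\nabla .
$$
The first shows that $\Hom^{>0}(F,S)=0$, and the second that $\Hom^{>0}(S,F)=0$. In particular $\Hom^{>0}(F,R'')=0$. Since $\Hom^*(F,\nabla)=\Hom^*(T_j,T_j)$ by (\ref{eq:nabla}), we get $\Hom^{>0}(F,F)=0$. Thus $S_j=S\oplus F$ is silting in $\cD_j$. Property (a) follows from the first triangle, and (b) from the second triangle and (\ref{eq:nabla}).
\end{proof}

\section{Toric orbifolds and walls}\label{sec:toric}

Let $N$ have rank $n$, let $M$ be the dual lattice, and let $(v_a)_{a\in I}$ be a finite family in $N$ which spans $N_\bR$. We embed $M$ in $\bZ^I$ by $m\mapsto(\langle m,v_a\rangle)_a$. For a simplicial complex $K$ of subsets of $I$, put
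$$
\cX_K=\big[\,\{x\in\bC^I \mid \{a: x_a=0\}\in K\}\,/\,\Hom(\bZ^I/M,\bC^*)\,\big].
$$
Each $y\in\bZ^I$ defines a line bundle $\cO(y)$, which depends only on $y$ modulo $M$. We write $F(y)=F\otimes\cO(y)$. The coordinate $x_a$ is a section of $\cO(e_a)$, and we set $e_J=\sum_{a\in J}e_a$.

We call $(K,(v_a))$ a \emph{complete stacky fan} if the cones spanned by the faces of $K$ form a complete simplicial fan of combinatorial type $K$. In this case $\cX_K$ is the smooth proper toric orbifold of \cite{BCS}. We allow indices $a$ that are not vertices of $K$. For these $x_a$ is invertible, and deleting them changes neither $\cX_K$ nor $\cO(y)$.

\begin{definition}\label{def:wall}
A \emph{wall} consists of nonzero vectors $(v_a)_{a\in I}$, a complex $K$, disjoint nonempty subsets $P,Q\subset I$, and a complex $L$ of subsets of $I\setminus(P\cup Q)$, such that:
\begin{enumerate}
\item Up to a scalar there is exactly one relation $\sum_{a\in P\cup Q}\gamma_a v_a/|v_a|=0$, and $\gamma_a>0$ on $P$, $\gamma_a<0$ on $Q$. We normalize it by $\sum|\gamma_a|=1$.
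\item A subset containing $P$ or $Q$ is a face of $K$ if and only if it is a face of the join of $L$ with the simplex $P\cup Q$.
\item The complexes $K_+=\{J\in K\mid J\not\supset P\}$ and $K_-=\{J\in K\mid J\not\supset Q\}$ define complete stacky fans.
\item Either $|P|=1$, and the wall is an \emph{extraction}; or $|P|\geq2$ and $|P|+|Q|=n+1$, and the wall is a \emph{generic flip}.
\end{enumerate}
\end{definition}

We write $\cU=\cX_K$ and $\cX_\pm=\cX_{K_\pm}$, and we set
$$
\lambda(y)=\sum_{a\in P\cup Q}\frac{\gamma_a y_a}{|v_a|},\qquad \eta_+=\lambda(e_P),\qquad \eta_-=-\lambda(e_Q).
$$
The function $\lambda$ vanishes on $M$ and has discrete image, and $\eta_\pm>0$. Throughout, $\gamma>0$ denotes a lower bound for the numbers $|\gamma_a|$.

Let $\bar N$ be the quotient of $N$ by its intersection with the span of the $v_a$, $a\in P\cup Q$. The complex $L$ and the images $\bar v_b\in\bar N$ define a complete toric orbifold $Z$, the \emph{centre} of the wall. For an extraction its fan is the link of the cone $Q$ in $K_+$. For a generic flip $L=\{\varnothing\}$ and $Z$ is a point.

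\begin{example}\label{ex:walls}
The star subdivision of a cone $Q$ at a vector $v_z$ in its relative interior is an extraction with $P=\{z\}$, and $K_-$ is the subdivided fan.

We allow $Q=\{z'\}$ with $v_{z'}=mv_z$ for an integer $m\geq1$. Then $\cX_+$ is the $m$-th root stack of $\cX_-$ along the divisor of $z$, and $\eta_+=m\eta_-$.
\end{example}

Let $\cZ\subset\cU$ be the locus where $x_a=0$ for all $a\in P\cup Q$. The subgroup acting trivially on the remaining coordinates has character group $\Lambda=\mathrm{coker}(M\to\bZ^{P\cup Q})$, and dividing by this subgroup gives a map $\cZ\to Z$. So there is an orthogonal decomposition
\begin{equation}\label{eq:centre}
\Perf(\cZ)=\bigoplus_{\chi\in\Lambda}\Perf(Z)\otimes\cO(y_\chi),
\end{equation}
where $y_\chi\in\bZ^I$ is any lift of $\chi$. We say that the summand indexed by $\chi$ has \emph{weight} $\lambda(\chi)$. As $\Lambda$ has rank one, only finitely many summands have weight in a given bounded interval.

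Let $\iota:\Perf(\cZ)\to\Perf(\cU)$ be pull-back to the vector bundle $\{x_a=0,\ a\in Q\}$ over $\cZ$, followed by push-forward. For an interval $J$ let $\cW_J\subset\Perf(\cU)$ consist of the complexes whose restriction to $\cZ$ has weights in $J$. Thus $\cO(y)\in\cW_J$ if and only if $\lambda(y)\in J$.

We use the following case of the window theorem for an elementary wall crossing. See \cite[Theorem 2.10]{HL}, \cite[Section 3]{BFK} and \cite[Section 2]{HLS}; in the toric setting such decompositions go back to \cite{Ka}.

\begin{theorem}\label{thm:window}
Let $w\in\bR$, and assume that $\delta=\eta_+-\eta_-\geq0$.
\begin{enumerate}
\item Restriction gives equivalences $\cW_{[w,w+\eta_\pm)}\simeq\Perf(\cX_\pm)$.
\item The functor $\iota$ is fully faithful on the part of $\Perf(\cZ)$ of a fixed weight $k$. Denote the image of this part by $\cE_k$.
\item There are semiorthogonal decompositions, with $k$ increasing,
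\begin{align*}
\cW_{[w,w+\eta_+)}&=\big\langle\,\cW_{[w,w+\eta_-)},\ (\cE_k)_{w\leq k<w+\delta}\,\big\rangle\\
&=\big\langle\,(\cE_k)_{w\leq k<w+\delta},\ \cW_{[w+\delta,w+\eta_+)}\,\big\rangle .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:component}
Objects of $\cE_k$ vanish on $\cX_-$. Hence, in either decomposition, the component of an object $G$ in the smaller window has the same restriction to $\cX_-$ as $G$. Using the first decomposition we deduce that
$$
\Hom^*_{\cX_+}(G,F)=\Hom^*_{\cX_-}(G,F)\quad\text{for } G\in\cW_{[w,w+\eta_+)},\ F\in\cW_{[w,w+\eta_-)}.
$$
\end{remark}

\section{Pure complexes and the coherent-constructible correspondence}\label{sec:pure}

Let $\cX=\cX_K$ be a complete toric orbifold. For $y\in\bZ^I$ and $\xi\in M_\bR$ put
$$
t_a(y,\xi)=\frac{y_a-\langle\xi,v_a\rangle}{|v_a|},\qquad
\|y\|=\min_{\xi\in M_\bR}\ \max_{\{a\}\in K}|t_a(y,\xi)| .
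$$
This is a seminorm, and it depends only on the line bundle $\cO(y)$. The \emph{mesh} of a stacky fan, or of a wall, is the largest of the numbers $1/|v_a|$. For a wall we write $\|\cdot\|_\pm$ for the seminorms of $\cX_\pm$. Note that for every $\xi$
\begin{equation}\label{eq:lambda}
\lambda(y)=\sum_{a\in P\cup Q}\gamma_a\,t_a(y,\xi).
\end{equation}

\begin{definition}
A complex $F\in\Perf(\cX)$ is \emph{$\rho$-pure} if $H^i(F(y))=0$ for all $i\neq0$ and all $y$ with $\|y\|\leq\rho$.
\end{definition}

\begin{example}\label{ex:simplex}
Suppose that the fan has $n+1$ rays. Define $\lambda$ as before from the unique normalized positive relation among them, and put $\eta=\sum_a\lambda(e_a)$. The sum of the distinct line bundles $\cO(y)$ with $1\leq\lambda(y)<1+\eta$ is tilting, and its summands form a full exceptional collection \cite{BH}. This sum is $1$-pure, because $|\lambda(y)|\leq\|y\|$ and line bundles with $\lambda\geq0$ have no higher cohomology.
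\end{example}

Let $\bT=M_\bR/M$ and let $p:M_\bR\to\bT$ be the projection. The CC correspondence is a fully faithful functor $\kappa$ from $\Perf(\cX)$ to the constructible derived category of $\bT$ \cite{SS, Ku}. The following description of its stalks is well known, see \cite{Bo, Zh}.

\begin{lemma}\label{lem:stalk}
For $\xi\in M_\bR$ put $\theta(\xi)_a=\lceil\langle\xi,v_a\rangle\rceil-1$. Then
$$
\kappa(F)_{p(\xi)}\cong R\Gamma\big(\cX,F(\theta(\xi))\big)[n].
$$
\end{lemma}

\begin{proof}
We recall the definition of $\kappa$ from \cite[Section 5]{SS}. To a cone $\sigma$ and integers $(\chi_a)_{a\in\sigma}$ one attaches the push-forward, from the chart of $\sigma$, of the line bundle $\cO(-\sum\chi_ae_a)$. These sheaves have no higher extensions between them, and their triangulated hull contains $\Perf(\cX)$. The functor $\kappa$ sends such a sheaf to $p_!\bC_U[n]$, where $U\subset M_\bR$ is defined by $\langle\,\cdot\,,v_a\rangle>\chi_a$ for $a\in\sigma$. Monomial morphisms are sent to inclusions of lattice translates of these open sets.

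On such a sheaf both sides of the formula lie in degree $-n$. Both have as a basis the $m\in M$ with $\langle m+\xi,v_a\rangle>\chi_a$ for all $a\in\sigma$, and this identification commutes with monomial morphisms. So the two dg functors are quasi-isomorphic on the generators, hence on their triangulated hull.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $T$ be a $\rho$-pure silting object on $\cX$, and suppose that the mesh is at most $\rho$. Then $\kappa(T)[-n]$ is a sheaf and $T$ is tilting.
\end{proposition}

\begin{proof}
The number $\|\theta(\xi)\|$ is at most the mesh. By Lemma \ref{lem:stalk}, all stalks of $\kappa(T)$ lie in degree $-n$. A sheaf has no negative self-extensions, and $\kappa$ is fully faithful.
\end{proof}

\section{Crossing a wall}\label{sec:crossing}

In this section we fix a wall with $\delta=\eta_+-\eta_-\geq0$, and we carry silting objects from $\cX_-$ to $\cX_+$.

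\subsection{Generic flips}
Here the categories $\cE_k$ are placed last.

\begin{proposition}\label{prop:flip}
Suppose that the wall is a generic flip, that $\cX_-$ has a $\rho$-pure silting object, and that $\eta_+\leq\gamma\rho/3$. Then $\cX_+$ has a silting object $T$ such that, whenever $\|y\|_+\leq\gamma\rho/3$,
\begin{align*}
H^{>0}(T(y))&=0 \quad\text{if } \lambda(y)>-\eta_+/2,\\
H^{<0}(T(y))&=0 \quad\text{if } \lambda(y)\leq\eta_+/2 .
\end{align*}
\end{proposition}

\begin{proof}
As $|P|\geq2$, every vertex of $K$ is a vertex of $K_+$. Therefore $\|y\|_-\leq\|y\|_+$, and $|\lambda(y)|\leq\|y\|_+$ by (\ref{eq:lambda}).

Put $w=-\eta_+/2$, identify $\Perf(\cX_+)$ with $\cW_{[w,w+\eta_+)}$, and use the first decomposition of Theorem \ref{thm:window}. Let $T_-\in\cW_{[w,w+\eta_-)}$ be the lift of the given silting object. Since $Z$ is a point, $T_k=\bigoplus_{\lambda(\chi)=k}\iota\cO(y_\chi)$ is a silting object of $\cE_k$, and it is a sheaf. Let $T$ be obtained from these by Proposition \ref{prop:glue}. We claim that
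\begin{equation}\label{eq:slab}
H^{\neq0}(T(y))=0\quad\text{if }\ \|y\|_+\leq\rho\ \text{ and }-\eta_+/2<\lambda(y)\leq\eta_+/2 .
\end{equation}
For such $y$ the line bundle $G=\cO(-y)$ lies in $\cW_{[w,w+\eta_+)}$. By Remark \ref{rem:component} and purity, the hypotheses of (a) and (b) hold for $T_-$. The hypothesis of (a) holds for $T_k$ because $T_k$ is a sheaf.

To verify (b) for $T_k$, we show that $\Hom^{>0}(\cO(y')_k,T_k)=0$ for every $y'$ with $w\leq\lambda(y')<w+\eta_+$, by induction on $\lambda(y')$. If $\lambda(y')<w+\eta_-$ the component $\cO(y')_k$ is zero. Otherwise consider the exact Koszul complex
$$
0\to\cO(y')\to\bigoplus_{a\in Q}\cO(y'+e_a)\to\dots\to\cO(y'+e_Q)\to\iota\cO(y'+e_Q)\to0 .
$$
The line bundles after the first have weights in $[w,\lambda(y'))$, so the inductive hypothesis applies to them. The last term is a summand of one of the $T_{k'}$, so it also has the required property. This property passes from the terms of a right resolution to the object resolved. We have proved (\ref{eq:slab}).

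On $\cX_+$ the sections $x_a$, $a\in P$, have no common zero, so their Koszul complex is exact. Let $\|y\|_+\leq\gamma\rho/3$. If $\lambda(y)>\eta_+/2$, this complex is a left resolution of $\cO(y)$ by the $\cO(y-e_J)$, $\varnothing\neq J\subset P$, whose weights lie in $(-\eta_+/2,\lambda(y))$. We repeat this for every term of weight greater than $\eta_+/2$. In the end $\cO(y)$ is an iterated extension of objects $\cO(y')[i]$ with $i\geq0$, where
$$
y'=y-\sum_{a\in P}n_ae_a,\qquad n_a\geq0,\qquad -\eta_+/2<\lambda(y')\leq\eta_+/2 .
$$
We have $\sum_a\gamma_an_a/|v_a|=\lambda(y)-\lambda(y')\leq\|y\|_+ +\eta_+$. It follows that
$$
\|y'\|_+\leq\|y\|_+ +(\|y\|_+ +\eta_+)/\gamma\leq\rho .
$$
Now (\ref{eq:slab}) gives $H^{>0}(T(y))=0$.

If $\lambda(y)\leq-\eta_+/2$ we read the Koszul complex as a right resolution of $\cO(y)$ by the $\cO(y+e_J)$. In the same way $\cO(y)$ is an iterated extension of objects $\cO(y')[i]$ with $i\leq0$ and $y'$ as in (\ref{eq:slab}). Hence $H^{<0}(T(y))=0$.
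\end{proof}

\subsection{Extractions and roots}
Now let $P=\{z\}$. The line bundle $\cO(e_z)$ is trivial on $\cX_+$, and $\lambda(e_z)=\eta_+$. For each $y$ there are unique $y^\flat,y^\sharp\in y+\bZ e_z$ with
$$
-\eta_+<\lambda(y^\flat)\leq0,\qquad -\eta_-<\lambda(y^\sharp)\leq\delta .
$$
For the root construction of Example \ref{ex:walls} this means
\begin{equation}\label{eq:round}
y^\flat_z=\lfloor y_{z'}/m\rfloor,\qquad y^\sharp_z=\lceil y_{z'}/m\rceil .
\end{equation}
We give $\bar N_\bR$ the quotient norm. This time the categories $\cE_k$ are placed first.

\begin{proposition}\label{prop:extraction}
Consider an extraction of mesh $\mu$. There is a constant $C$, depending only on the directions $v_a/|v_a|$ and locally bounded as a function of them, such that the following holds for all $s>0$. Suppose that $Z$ has a $C(s+\mu)$-pure silting object, and let $T_-$ be any silting object on $\cX_-$. Then $\cX_+$ has a silting object $T$ such that, whenever $\|y\|_+\leq s$,
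\begin{align*}
H^{<0}(T_-(y^\flat))=0\ &\Longrightarrow\ H^{<0}(T(y))=0,\\
H^{>0}(T_-(y^\sharp))=0\ &\Longrightarrow\ H^{>0}(T(y))=0 .
\end{align*}
\end{proposition}

\begin{proof}
We first compare seminorms. The vectors $v_a$, $a\in Q$, are linearly independent. So there is $C_1$ such that every $\xi\in M_\bR$ lies within distance $C_1\max_{a\in Q}|\langle\xi,v_a\rangle|/|v_a|$ of their annihilator. If $y$ vanishes on $P\cup Q$, it defines a line bundle on $Z$. Projecting a minimizing $\xi$ to the annihilator, we see that the seminorm of this line bundle on $Z$ is at most $C_0\|y\|_+$, where
$$
C_0=(1+C_1)\max_{\{b\}\in L}|v_b|/|\bar v_b| .
$$
If $Z$ is a point we take $C_0=1$. Put $C=2C_0/\gamma$.

Each $\chi\in\Lambda$ has a lift with $\|y_\chi\|_+\leq\mu$. Indeed, given its coordinates on $P\cup Q$, choose $\xi$ with $\langle\xi,v_a\rangle=(y_\chi)_a$ for $a\in Q$, and take $\lfloor\langle\xi,v_b\rangle\rfloor$ for the coordinates outside $P\cup Q$. Let $T_Z$ be the given silting object on $Z$, and put $S_k=\bigoplus_{\lambda(\chi)=k}T_Z\otimes\cO(y_\chi)$. Then $\iota S_k$ is a silting object of $\cE_k$. Moreover
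\begin{equation}\label{eq:layer}
H^{\neq0}(\cZ,S_k(y))=0\quad\text{if }\|y\|_+\leq s+\mu/\gamma .
\end{equation}
Indeed, by (\ref{eq:centre}) the summand indexed by $\chi$ has no cohomology unless $y+y_\chi$ is congruent modulo $M$ to a vector vanishing on $P\cup Q$. In that case its cohomology is that of a twist of $T_Z$ of seminorm at most $C_0(s+\mu/\gamma+\mu)\leq C(s+\mu)$.

Lift $T_-$ to $\cW_{[0,\eta_-)}$, and let $T$ be obtained by applying Proposition \ref{prop:glue} to
$$
\Perf(\cX_+)\simeq\cW_{[-\delta,\eta_-)}=\big\langle\,(\cE_k)_{-\delta\leq k<0},\ \cW_{[0,\eta_-)}\,\big\rangle .
$$
Fix $y$ with $\|y\|_+\leq s$ and let $G=\cO(-y)$ on $\cX_+$. Recall that $\|\cdot\|_+$ does not depend on the coordinate $y_z$.

For the first implication we check the hypothesis of (a). The bundle $\cO(-y^\flat)$ is a lift of $G$ to $\cW_{[0,\eta_+)}$, so Remark \ref{rem:component} gives
$$
\Hom^*_{\cX_+}(G,T_-)=H^*(\cX_-,T_-(y^\flat)).
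$$
The locus $\{x_a=0,\ a\in Q\}$ in $\cX_+$ is a $\bC^*$-bundle over $\cZ$ with fibre coordinate $x_z$. Therefore
$$
\Hom^*_{\cX_+}(G,\iota S_k)=\bigoplus_{j\in\bZ}H^*(\cZ,S_k(y+je_z)),
$$
and this lies in degree zero by (\ref{eq:layer}).

For the second implication we check the hypothesis of (b). The lift of $G$ to $\cW_{[-\delta,\eta_-)}$ is $\cO(-y^\sharp)$. By Remark \ref{rem:component}, the morphisms from its last component to $T_-$ are given by $H^*(\cX_-,T_-(y^\sharp))$. It remains to find its other components. They vanish if $q=\lambda(y^\sharp)\leq0$, so suppose that $q>0$.

Give $x_a$, $a\in Q$, the positive degree $-\lambda(e_a)$. Let $\cI$ be the ideal generated by the monomials in these variables of degree at least $q$. The Koszul complex computing $\mathrm{Tor}^{\bC[x_a:\,a\in Q]}(\cI,\bC)$ is zero in degrees less than $q$. In degrees at least $q+\eta_-$ it agrees with the Koszul complex of the polynomial ring, so it is exact there. Hence $\cI(-y^\sharp)\in\cW_{[0,\eta_-)}$. The quotient $(\cO/\cI)(-y^\sharp)$ is filtered by the sheaves
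$$
\iota\cO(-y^\sharp-\nu),\qquad \nu\in\bZ_{\geq0}^Q,\quad -\lambda(\nu)<q ,
$$
each of which lies in some $\cE_k$ with $-\delta\leq k<0$. Thus the component $G_k$ is an iterated extension of sheaves of this form. Since $q\leq\eta_+\leq\mu$, we have $\nu_a/|v_a|\leq\mu/\gamma$ for all $a$, and so $\|y^\sharp+\nu\|_+\leq s+\mu/\gamma$. By Theorem \ref{thm:window} (2) and (\ref{eq:layer}) we conclude that $\Hom^{>0}(G_k,\iota S_k)=0$.
\end{proof}

\section{Marked fans}\label{sec:fans}

In this section fans are complete and simplicial, but not necessarily rational. A fan is \emph{projective} if it carries a strictly convex piecewise linear function. A small perturbation of the rays of a fan gives a fan of the same combinatorial type, and it preserves projectivity.

\begin{definition}
A \emph{marked fan} is a fan in $N_\bR$ together with a subset of its rational rays, which are called \emph{marked}. A \emph{move} from $\Sigma_+$ to $\Sigma_-$ is one of the following operations.
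\begin{enumerate}
\item[(I)] The star subdivision at a new marked ray in the relative interior of a cone of dimension at least two. This cone must either be maximal or be spanned by marked rays.
\item[(II)] The replacement of the cones $(P\cup Q)\setminus\{a\}$, $a\in P$, by the cones $(P\cup Q)\setminus\{a\}$, $a\in Q$. Here $P\sqcup Q$ is a set of $n+1$ rays satisfying Definition \ref{def:wall} (1), with $Q\neq\varnothing$ and $|P|\geq2$, and $P$ must contain a marked ray.
\end{enumerate}
\end{definition}

The two sets of cones in (II) are the two triangulations of the $n$-dimensional cone spanned by $P\cup Q$, and they agree on its boundary. So the replacement gives a fan whenever the first set of cones belongs to $\Sigma_+$. Both kinds of move persist under small perturbations of the unmarked rays.

\begin{proposition}\label{prop:chain}
Every marked fan can be transformed by finitely many moves into a fan with $n+1$ rays.
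\end{proposition}

We may assume that $n\geq2$. The \emph{link} of a cone $\tau$ is the induced fan in $N_\bR/\mathrm{span}(\tau)$, and we allow $\tau=0$. The first lemma is the argument of De Concini and Procesi for the toric Chow lemma \cite{DP}. The second uses the shellings of Bruggesser and Mani \cite{BM}, in the manner of Morelli's cobordisms \cite{Mo}.

\begin{lemma}\label{lem:chow}
Suppose that all the rays of the link of $\tau$ come from marked rays. Then the link can be made projective by moves of type {\rm(I)}.
\end{lemma}

\begin{proof}
Let $\bar\Sigma$ be the link, and let $h_1,\dots,h_l$ be linear forms defining the spans of its cones of codimension one. If $h_1$ changes sign on a two-dimensional cone, subdivide this cone at its intersection with $h_1=0$. This lowers the number of such cones, so after finitely many steps $|h_1|$ is linear on every cone. Do the same for $h_2,\dots,h_l$, and call the result $\bar\Sigma'$.

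As an iterated star subdivision, $\bar\Sigma'$ has a piecewise linear function $\varphi$ which is strictly convex within each cone of $\bar\Sigma$. For small $c>0$ the function $\sum|h_i|+c\varphi$ is then strictly convex on $\bar\Sigma'$. Finally, lift these subdivisions to the corresponding cones in $N_\bR$, and move the new rays successively, within their cones, to nearby rational rays. Each step is then a move of type (I), and the resulting link is still projective.
\end{proof}

\begin{lemma}\label{lem:sweep}
Suppose that the link of $\tau$ is projective. If $\tau\neq0$, there is a sequence of moves after which $\tau$ is no longer a cone, and every new cone contains a marked ray. If $\tau=0$, there is a sequence of moves ending with a fan with $n+1$ rays.
\end{lemma}

\begin{proof}
Choose a general rational vector $z$ close to a point of the relative interior of $\tau$. For every maximal cone $\sigma\supset\tau$ we can then write $z=\sum_{a\in\sigma}c_a^\sigma u_a$, where all $c_a^\sigma\neq0$, and $c_a^\sigma>0$ for $a\in\tau$.

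The link is the inner normal fan of a simple polytope, whose vertices correspond to these cones. Order them $\sigma_1,\dots,\sigma_l$ by increasing value of $z$ on the vertices. For $a\in\sigma\setminus\tau$, the neighbour of $\sigma$ across the facet $\sigma\setminus\{a\}$ precedes $\sigma$ if and only if $c_a^\sigma<0$. Only $\sigma_1$ has no earlier neighbour, and only $\sigma_l$ has no later one. If $\tau=0$ we omit $\sigma_l$ from the process below.

Let $\Sigma_j$ be obtained by removing $\sigma_1,\dots,\sigma_j$, and adding the cones spanned by $z$ and a facet that belongs to exactly one of $\sigma_1,\dots,\sigma_j$. We mark the ray of $z$. Then $\Sigma_1$ is the result of a move of type (I). For $j\geq2$ put $\sigma=\sigma_j$ and
$$
P=\{z\}\cup\{a\in\sigma\mid c_a^\sigma<0\},\qquad Q=\{a\in\sigma\mid c_a^\sigma>0\}.
$$
We have $|P|\geq2$ and $Q\neq\varnothing$. The cones $(P\cup Q)\setminus\{a\}$, $a\in P$, are $\sigma$ and the joins of $z$ with the facets that $\sigma$ shares with earlier cones. They all belong to $\Sigma_{j-1}$. The move of type (II) replaces them with the joins of $z$ with the other facets of $\sigma$, so it produces $\Sigma_j$.

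If $\tau\neq0$, no cone of $\Sigma_l$ contains $\tau$ as a face. If $\tau=0$, the rays of $\Sigma_{l-1}$ are $z$ and the rays of $\sigma_l$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:chain}]
Call a nonzero cone unmarked if all its rays are unmarked. If there is such a cone, let $\tau$ be maximal among them. All the rays of its link come from marked rays. Lemmas \ref{lem:chow} and \ref{lem:sweep} remove $\tau$ without creating unmarked cones. After finitely many repetitions all rays are marked, and we apply the two lemmas to $\tau=0$.
\end{proof}

\section{Tilting complexes}\label{sec:tilting}

Let $\Sigma$ be a marked fan with unit vectors $u_a$. An \emph{$(\epsilon,d)$-model} of $\Sigma$ is a stacky fan of the same combinatorial type such that:
\begin{itemize}
\item if $a$ is unmarked, then $|v_a|>1/\epsilon$ and $\big|\,v_a/|v_a|-u_a\big|<\epsilon$;
\item if $a$ is marked, then $v_a\in dN\cap\bR_{>0}u_a$.
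\end{itemize}
We say that a property holds for \emph{all large models} if there are $\epsilon>0$ and an integer $d\geq1$ such that it holds for all $(\epsilon,d)$-models. Finitely many such properties can be imposed at once. Any positive upper bound on the mesh is one of them.

\begin{theorem}\label{thm:pure}
For every marked fan $\Sigma$ there is $\rho>0$ such that all large models of $\Sigma$ have a $\rho$-pure silting object and a full exceptional collection.
\end{theorem}

\begin{proof}
We use induction on the rank $n$ of $N$, the case $n=0$ being trivial. Example \ref{ex:simplex} settles the fans with $n+1$ rays. By Proposition \ref{prop:chain} it is enough to consider a move from $\Sigma_+$ to $\Sigma_-$, and to deduce the theorem for $\Sigma_+$ from the theorem for $\Sigma_-$. Let $\rho,\epsilon,d$ be constants that work for $\Sigma_-$.

The constants $\gamma$ and $C$ attached to the walls below depend only on the directions of the vectors. We fix values that are valid for all directions close enough to the given ones. The centre of each extraction below is either a point, or a model of the link of a cone spanned by marked rays. In the second case the lattice $\bar N$ is fixed and has rank less than $n$. Large models then give large models of the link, regarded as a fan with no marked rays. So by induction there is $\rho_Z>0$ such that, for all large models, the centre has a $\rho_Z$-pure silting object and a full exceptional collection.

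\medskip
\emph{Moves of type} (I). Let $z$ be the new ray. Choose $s>0$ with $2s\leq\gamma\rho$ and $2Cs\leq\rho_Z$, and fix $v_z\in dN$ on this ray with $1/|v_z|\leq s$. Let $\cX_+$ be a large model of $\Sigma_+$. We may assume that $1/|v_a|\leq\gamma/|v_z|$ for all its rays, and that adding $v_z$ gives an $(\epsilon,d)$-model $\cX_-$ of $\Sigma_-$. The resulting extraction has mesh at most $s$, and
$$
\eta_-\leq\gamma/|v_z|\leq\eta_+\leq s .
$$
Apply Proposition \ref{prop:extraction} to a $\rho$-pure silting object of $\cX_-$.

Let $\|y\|_+\leq s$, and let $\xi$ realize this seminorm. For $y'=y^\flat$ or $y'=y^\sharp$ we have $|\lambda(y')|\leq\eta_+$, so (\ref{eq:lambda}) gives $\gamma\,|t_z(y',\xi)|\leq2s$. Hence $\|y'\|_-\leq2s/\gamma\leq\rho$. The silting object obtained on $\cX_+$ is therefore $s$-pure.

\medskip
\emph{Moves of type} (II). Let $z\in P$ be a marked ray, and let $C$ and $\rho_Z$ refer to the root construction along $z$. Fix $v_z\in dN$ on this ray, so long that $\mu=1/|v_z|$ satisfies
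$$
6\mu\leq\gamma\rho,\qquad 2C\mu\leq\rho_Z,
$$
and put $s=\gamma\mu/3$. Let $\cX$ be a large model of $\Sigma_+$. We may assume that its vector on the ray $z$ is $v_{z'}=mv_z$ for an integer $m\geq1$, and that $1/|v_a|\leq\gamma\mu$ for all its other rays.

Replacing $v_{z'}$ by $v_z$ gives a model $\cX_+$ of $\Sigma_+$. It is related by a generic flip to a model $\cX_-$ of $\Sigma_-$, which we may assume to be an $(\epsilon,d)$-model. From now on $\lambda$ and $\eta_\pm$ refer to this flip. We have
$$
\eta_-\leq\gamma\mu\leq\eta_+\leq\mu,\qquad\text{and so}\qquad s<\eta_+/2 .
$$
Proposition \ref{prop:flip} gives a silting object $T_+$ on $\cX_+$ such that, for $\|y\|_+\leq2\mu$,
\begin{equation}\label{eq:sides}
H^{>0}(T_+(y))=0\ \text{ if }\lambda(y)\geq-s,\qquad
H^{<0}(T_+(y))=0\ \text{ if }\lambda(y)\leq s .
\end{equation}

The orbifold $\cX$ is the $m$-th root stack of $\cX_+$ along $z$. This extraction has mesh $\mu$, and $C(s+\mu)\leq\rho_Z$. Let $T$ be the silting object on $\cX$ obtained from $T_+$ by Proposition \ref{prop:extraction}. Let $y$ have seminorm at most $s$ on $\cX$, realized by $\xi$. By (\ref{eq:round}),
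$$
t_{z'}(y,\xi)-\mu\leq t_z(y^\flat,\xi)\leq t_{z'}(y,\xi)\leq t_z(y^\sharp,\xi)\leq t_{z'}(y,\xi)+\mu,
$$
while the other $t_a$ are unchanged. Hence $y^\flat$ and $y^\sharp$ have seminorm at most $2\mu$ on $\cX_+$. Since $\gamma_z>0$, formula (\ref{eq:lambda}) gives
$$
\lambda(y^\flat)\leq s,\qquad \lambda(y^\sharp)\geq-s .
$$
By (\ref{eq:sides}) we get $H^{<0}(T_+(y^\flat))=0$ and $H^{>0}(T_+(y^\sharp))=0$. These are the two hypotheses in Proposition \ref{prop:extraction}. Thus $T$ is $s$-pure, and $s$ does not depend on $m$ or on the other vectors of $\cX$.

\medskip
In both cases Theorem \ref{thm:window} decomposes the category of the given model into $\Perf(\cX_-)$ and finitely many copies of the categories of the centres. So it also has a full exceptional collection.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:pure} to $\Sigma$ with no marked rays, and decrease $\epsilon$ so that $\epsilon\leq\rho$. The mesh of $\cX$ is then less than $\rho$, and Proposition \ref{prop:criterion} applies.
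\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:density}]
Let $r$ be the number of rays. The configurations of vectors that span a complete fan of the given type form a nonempty open semialgebraic set $\Omega\subset(\bR^n)^r$, stable under positive scaling. Let $V>0$ be the volume of $\Omega_1=\Omega\cap[-1,1]^{nr}$. The number of stacky fans being counted is asymptotic to $VH^{nr}$.

Given $c>0$, choose a finite union of closed boxes $B\subset\Omega_1$ of volume at least $(1-c)V$. Theorem \ref{thm:main} attaches to each point of $B$ a neighbourhood of its directions and a lower bound on lengths. Finitely many of these neighbourhoods cover the directions of all points of $B$. The lengths of the vectors are bounded away from zero on $B$. So for large $H$ every lattice point of $HB$ defines an orbifold with a tilting complex. The lower limit of the proportion is therefore at least $1-c$, and $c$ was arbitrary.
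\end{proof}

\end{document}
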